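\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[numbers]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{\bf On the Pure Atomicity of Balanced Loads in Sparse Random Graphs and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study balanced loads, also called local densities, in sparse Erd\H{o}s--R\'enyi graphs and uniform hypergraphs. Their empirical distribution is known to converge, but the limit has been described only through a maximum over all solutions of a distributional fixed point equation, and its Lebesgue decomposition has been unknown. For every edge size and every mean degree, we prove that the limit is purely atomic. It is carried by the rationals together with the right endpoint of its support. Away from that endpoint, the mass not carried by fractions of denominator at most $L$ is exponentially small in $L$. We also show that a single monotone iteration computes the limit, so that no search over fixed points is needed. Finally, we show that in the finite hypergraph the loads take these rational values exactly: away from the endpoint, the empirical distribution converges in total variation.
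\end{abstract}

\section{Introduction}

Consider a finite hypergraph $(V,E)$ whose edges all have $r\ge2$ vertices. Each edge $e$ divides one unit of mass among its vertices, giving $\theta(e,i)\ge0$ to $i\in e$. The \emph{load} of a vertex is
\begin{equation}
\ell(i):=\sum_{e\ni i}\theta(e,i),\qquad i\in V.
\end{equation}
The allocation is \emph{balanced} if every edge gives mass only to its least loaded vertices. Balanced allocations are exactly the minimizers of $\sum_i\ell(i)^2$, so they all produce the same loads \cite{H90}. From now on $\ell$ denotes these loads. Three examples show where they arise.

\medskip
\noindent{\bf Example 1} (Dense subgraphs) Let $E(U)$ be the set of edges contained in $U\subseteq V$. For every $t\ge0$,
\begin{equation}\label{eq:level}
\max_{U\subseteq V}\big\{|E(U)|-t|U|\big\}=\sum_{i\in V}(\ell(i)-t)_+ .
\end{equation}
In particular, the largest load is the maximum subgraph density. The level sets of $\ell$ divide the vertices into layers of decreasing density.

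\medskip
\noindent{\bf Example 2} (Multiple-choice storage) Regard the edges as items and the vertices as servers of capacity $t$. If an item may be split among its $r$ servers, then \eqref{eq:level} is the smallest amount of data that must be left unstored. We return to this in Section~\ref{sec:app}.

\medskip
\noindent{\bf Example 3} (Graph alignment) Suppose that two graphs are subsampled from one Erd\H{o}s--R\'enyi graph of edge density $n^{-\alpha+o(1)}$, and that their intersection has bounded mean degree. Du \cite{Du} showed that the best achievable fraction of correctly matched vertices is the limiting proportion of loads above $1/\alpha$ in the intersection, provided that $1/\alpha$ is not an atom of the limit. See \cite{Va} for a use of balanced loads in inhomogeneous models.

\medskip
Each example leads to the same random object. Fix $c>0$, and let $H_n$ be the hypergraph on $n$ vertices that contains each $r$-set independently with probability $c/\binom{n-1}{r-1}$. For $r=2$ this is the Erd\H{o}s--R\'enyi graph with mean degree $c$. Put
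\[
\cL_n:=\frac1n\sum_{i}\delta_{\ell(i)} .
\]
Hajek \cite{H90} conjectured in 1990 that $\cL_n$ converges to a deterministic law $\mu_c$. This was proved by Anantharam and Salez \cite{AS} for graphs and by Delgosha and Anantharam \cite{DA} for hypergraphs. We write $\varrho(c)$ for the right endpoint of the support of $\mu_c$.

These theorems leave two basic questions about $\mu_c$ unanswered. First, they express $\int(x-t)_+\,\mu_c(\dd x)$ as a maximum over all solutions of a fixed point equation for probability measures, without saying which solution is the right one. Second, they do not say whether $\mu_c$ has a continuous part. The loads of a finite hypergraph are rational, but their denominators can be of order $n$, and weak convergence gives no control on them. We answer both questions for all $r$ and $c$. Our contributions are as follows.

\begin{enumerate}
\item We prove that $\mu_c$ is purely atomic and is carried by $\mathbb{Q}\cup\{\varrho(c)\}$. For each $b<\varrho(c)$, the fractions of denominator at most $L$ carry all of the mass in $[0,b]$ up to an error exponentially small in $L$ (Theorem~\ref{thm:main}(ii)).
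\item We show that for $t<\varrho(c)$ the maximum is attained at the least fixed point. Consequently, $\mu_c$ is obtained by computing a load on the limiting tree with an extremal boundary condition and truncating it at $\varrho(c)$ (Theorem~\ref{thm:main}(i)).
\item We prove that for each $x<\varrho(c)$ the proportion of vertices of $H_n$ with load \emph{exactly} $x$ converges to $\mu_c(\{x\})$. Weak convergence thus improves to convergence in total variation on $[0,b]$ (Theorem~\ref{thm:tv}). A finite-dimensional recursion gives the mass of each of these atoms (Proposition~\ref{prop:atom}).
\end{enumerate}

We next place these results among earlier work. Hajek \cite{H90} proposed the fixed point equation and obtained one-sided asymptotic bounds. In \cite{H96} he studied the nonuniqueness of balanced loads on infinite networks. The formula of \cite{AS,DA} holds for general degree distributions, and it is our starting point. For integer $t$ the equation reduces to a scalar equation from the theory of cores \cite{PSW} and of orientability \cite{CSW,FR,Le}. A finite-dimensional variational formula for general integer demands and capacities appears in \cite{LLM}. At irrational $t$ the equation is infinite-dimensional, and we need estimates that are uniform in $t$.

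The closest work on the fine structure of $\mu_c$ that we know of is \cite{Du}, where it is conjectured that for graphs the atoms in $[1,\varrho(c))$ are the rational points. Our theorem excludes irrational atoms there, in agreement with that conjecture. Our subject is the further question of whether the atoms carry all the mass, which their location does not decide. The limiting spectral measure of the same random graph illustrates the difference: it has a dense set of atoms (see \cite{Sa}), and yet it has a continuous part for every $c>1$ \cite{BSV}.

Section~\ref{sec:known} recalls the variational formula. Section~\ref{sec:main} contains the main theorem and the lemmas behind it. Section~\ref{sec:finite} treats the finite hypergraph, and Section~\ref{sec:app} the storage problem. All proofs are in the supplement that follows the main text.

\section{An Existing Result on Balanced Loads}\label{sec:known}

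Write $d:=r-1$. The local limit of $H_n$ is the \emph{Poisson hypertree} with root $o$. Each of its vertices has an independent Poisson$(c)$ number of child edges, and each child edge contains $d$ new vertices, called its children. For $t>0$, consider the recursion
\begin{equation}\label{eq:rec}
\xi_e=\Big(1-\sum_{j\text{ child of }e}y_j\Big)_+,\qquad
S_i=\sum_{e\text{ child edge of }i}\xi_e,\qquad y_i=(t-S_i)_+ .
\end{equation}
Informally, $y_i$ is the mass that $i$ needs from its parent edge to reach load $t$, and $\xi_e$ is what $e$ has left after serving its children.

Let $Q$ be a law on $[0,\infty)$, and give the children of the root independent values with law $Q$. We write $S$ for the resulting value of $S_o$, and $T_{c,t}Q$ for the law of $(t-S)_+$. We also write $\Sigma:=y_1+\dots+y_r$, where $y_1,\dots,y_r$ are independent with law $Q$.

The next result is \cite[Theorems 1 and 2]{AS} for $r=2$, after the substitution $\xi=(1-y)_+$. For general $r$ it is due to \cite{DA}, whose variable $X$ is our $t-S$.\footnote{Two edges of $H_n$ may share more than one vertex. The expected number of such pairs is $O(1)$, and by \eqref{eq:level} deleting them does not affect the limit.}

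\begin{proposition}\label{prop:known}
The measure $\cL_n$ converges weakly, in probability, to a deterministic law $\mu_c$. For every $t>0$,
\begin{equation}\label{eq:var}
\Phi(c,t):=\int(x-t)_+\,\mu_c(\dd x)=\max_{Q=T_{c,t}Q}\Big\{\frac cr\,\P(\Sigma<1)-t\,\P(S>t)\Big\}.
\end{equation}
\end{proposition}

Note that $\Phi(c,t)>0$ if and only if $t<\varrho(c)$.

\section{Main Result}\label{sec:main}

Write $\preceq$ for the stochastic order. The map $T_{c,t}$ is weakly continuous and preserves $\preceq$. It is nondecreasing in $t$ and nonincreasing in $c$.

Start from $y_i^0=0$ at every vertex and apply \eqref{eq:rec} $h$ times. This gives values $S_i^h(t)$ and $y_i^h(t)$ that depend on the first $h$ generations below $i$. The value $y_i^h(t)$ is continuous in $t$, and nondecreasing in both $h$ and $t$. Hence the limit $y_i(t)$ as $h\to\infty$ solves \eqref{eq:rec}, and it is nondecreasing and left-continuous in $t$. We call it the \emph{wired solution}, and write $S_i(t)$ and $\xi_e(t)$ for the associated values. The law of $y_o(t)$ is
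\[
Q_{c,t}:=\lim_{h\to\infty}T_{c,t}^h\delta_0,
\]
which is the least fixed point of $T_{c,t}$.

It is convenient to replace the expression in \eqref{eq:var} by the weakly continuous functional
\begin{equation}
B_{c,t}(Q):=\E(S-t)_+-\frac{cd}{r}\,\E(1-\Sigma)_+ .
\end{equation}

\begin{lemma}\label{lem:bethe}
If $Q=T_{c,t}Q$, then $B_{c,t}(Q)$ equals the expression in braces in \eqref{eq:var}. If $T_{c,t}Q\preceq Q$ or $T_{c,t}Q\succeq Q$, then $T_{c,t}^hQ$ converges monotonically to a fixed point $Q^\infty$, and
\[
B_{c,t}(Q)\le B_{c,t}(Q^\infty)\le\Phi(c,t).
\]
\end{lemma}

Potentials that are monotone along such iterations are a standard tool in coding theory; see \cite{KYMP}. We can now state the main result. Let $\F_L$ be the set of nonnegative fractions with denominator at most $L$.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $c>0$.
\begin{enumerate}[(i)]
\item For every $t>0$ we have $\Phi(c,t)=\max\{B_{c,t}(Q_{c,t}),0\}$. Moreover,
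\begin{equation}\label{eq:tail}
\mu_c([t,\infty))=Q_{c,t}(\{0\})\qquad\text{for }0<t\le\varrho(c).
\end{equation}
\item For every $b<\varrho(c)$ there are $C<\infty$ and $\kappa<1$, depending only on $r,c,b$, such that
\begin{equation}\label{eq:farey}
\mu_c\big([0,b]\setminus\F_L\big)\le C\kappa^L\qquad\text{for all }L\ge1 .
\end{equation}
In particular, $\mu_c(\mathbb{Q}\cup\{\varrho(c)\})=1$, so $\mu_c$ is purely atomic.
\end{enumerate}
\end{theorem}

\begin{remark}
Put $\Lambda:=\sup\{t\ge0:y_o(t)=0\}$. Then \eqref{eq:tail} says that $\mu_c$ is the law of $\min\{\Lambda,\varrho(c)\}$. The truncation level is $\varrho(c)=\sup\{t:B_{c,t}(Q_{c,t})>0\}$.
\end{remark}

\begin{remark}
At a fixed irrational $t$, it is tempting to argue that $S_o(t)=t$ has probability zero and to conclude that $\Lambda$ is rational. Such an argument can at most exclude an atom at $t$. The value $\Lambda$ is random, and it could fall in an exceptional set of thresholds of Lebesgue measure zero. Excluding a singular continuous part requires the uniform estimate \eqref{eq:farey}.
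\end{remark}

\begin{remark}
The proof uses the Poisson degree distribution in an essential way, and we make no claim for general Galton--Watson trees. We also do not claim that the constants in \eqref{eq:farey} are uniform as $b\uparrow\varrho(c)$.
\end{remark}

Two lemmas drive the proof, and both concern the following clusters. A \emph{realization} of a fixed point $Q$ is a solution $(y_i)$ of \eqref{eq:rec} on the Poisson hypertree with two properties: $y_o$ has law $Q$, and, given the number of child edges of the root, the marked subtrees of its children are independent copies of the whole marked hypertree. Every fixed point has a realization by Kolmogorov's extension theorem; this is the recursive tree process of \cite{AB}.

Call an edge $e$ \emph{live} if $\xi_e>0$. The \emph{cluster} of a vertex $i$ is the smallest set containing $i$ with the following property: if a vertex belongs to it, then so does every child $j$ of a live child edge of that vertex such that $y_j>0$. Let $\sigma_i$ be its size. A realization is \emph{finitary} if $\sigma_o<\infty$ almost surely, and a fixed point is finitary if it has such a realization.

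\begin{lemma}\label{lem:ae}
Fix $c$. The wired solution is finitary for Lebesgue-almost every $t>0$. If $Q$ is any fixed point of $T_{c,t_0}$, then $\lim_hT_{c,t}^hQ$ is finitary for almost every $t<t_0$.
\end{lemma}

The reason is that the derivative of the solution in $t$ counts the vertices of the cluster. Reading a derivative off the connected components of the binding constraints is familiar from isotonic regression, where it gives the degrees of freedom \cite{MW,CLS}. Here it is used in reverse: a monotone function has a finite derivative almost everywhere, so the cluster is finite.

The second lemma is the main step. Let $t$ be irrational. In a finitary realization, the \emph{type} of a live edge is the sum of $\sigma_j$ over its children with $y_j>0$. Let $\lambda_s$ be the expected number of live child edges of type $s$ at the root, put $a:=\lambda_0$, and write $\sigma:=\sigma_o$. For $s\ge0$ define
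\[
k_s:=\lfloor st\rfloor+1,\qquad \chi_s:=k_s-st\in(0,1].
\]

\begin{lemma}\label{lem:curve}
Let $t>0$ be irrational. There are numbers $\omega_s\ge0$, depending only on $r$ and $k_0,\dots,k_s$, with the following properties. On the interval $I:=\{z>0:\sum_s\omega_sz^s<\infty\}$ there are continuous, strictly decreasing functions $a(z)$ and $\gamma(z)$. Every finitary fixed point of $T_{c,t}$ with an atom at $0$ corresponds to a point $z\in I$ with
\begin{equation}\label{eq:param}
c=\gamma(z),\qquad \lambda_s=\omega_s\,z^s\,a(z)^{\chi_s}\quad(s\ge0).
\end{equation}
In particular, $T_{c,t}$ has at most one such fixed point. In the interior of $I$,
\begin{equation}\label{eq:ode}
\frac{\dd\log z}{\dd\log\gamma}=-\E[S-t\mid S>t],\qquad
\frac{\dd\log a}{\dd\log\gamma}=\E[\sigma\mid S>t].
\end{equation}
Here $S=\sum_s\chi_sN_s$ and $\sigma=1+\sum_ssN_s$, where the $N_s$ are independent Poisson variables with the means $\lambda_s$ in \eqref{eq:param}.
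\end{lemma}

The parameter $z$ plays the role of $xe^{-x}$ in the classical duality for Poisson$(x)$ branching processes. The first identity in \eqref{eq:ode} shows that increasing $c$ moves $z$ strictly inside the disc of convergence of $\sum_s\omega_sz^s$. Finiteness of clusters at a slightly smaller mean degree therefore gives exponential tails at mean degree $c$.

\section{Exact Loads in the Finite Hypergraph}\label{sec:finite}

If $x=p/q$ is rational, the iteration defining $Q_{c,x}$ stays on the grid $\{0,1/q,\dots,p/q\}$. The next proposition therefore gives each atom below $\varrho(c)$ by a finite-dimensional computation.

\begin{proposition}\label{prop:atom}
Let $0<x<\varrho(c)$. Almost surely, $S_i(t)\to S_i(x)$ and $\xi_e(t)\to\xi_e(x)$ as $t\downarrow x$, for all $i$ and $e$. Consequently,
\[
\mu_c((x,\infty))=\P(S_o(x)>x),\qquad \mu_c(\{x\})=\P(S_o(x)=x).
\]
\end{proposition}

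An atom of a weak limit need not come from ties in the approximating measures. Below $\varrho(c)$, however, every atom does.

\begin{theorem}\label{thm:tv}
For every $x\in[0,\varrho(c))$, we have $\cL_n(\{x\})\to\mu_c(\{x\})$ in probability. For every $b<\varrho(c)$,
\[
\sum_{x\in[0,b]}\big|\cL_n(\{x\})-\mu_c(\{x\})\big|\longrightarrow0\qquad\text{in probability}.
\]
\end{theorem}

Combining this with \eqref{eq:farey}, with high probability at most $(C\kappa^L+o(1))n$ vertices of $H_n$ have a load in $[0,b]$ whose denominator exceeds $L$.

\section{Application: Storage of Split Items}\label{sec:app}

Return to Example 2. Cut each item into $q$ equal pieces, and let each server hold at most $p$ pieces. The variational formulas of \cite{LLM,AS,DA} give the limiting loss as an extremum over fixed points. Theorem~\ref{thm:main} removes this optimization.

\begin{corollary}\label{cor:storage}
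The minimum number of pieces left unstored in $H_n$, divided by $n$, converges in probability to $q\max\{B_{c,p/q}(Q_{c,p/q}),0\}$.
\end{corollary}

\appendix
\bigskip
\begin{center}{\Large\bf Supplement}\end{center}

Section~\ref{sec:A} collects standard facts. Section~\ref{sec:B} proves the results of Section~\ref{sec:main}, and Section~\ref{sec:C} those of Sections~\ref{sec:finite} and~\ref{sec:app}.

\section{Background on Balanced Loads and Poisson Processes}\label{sec:A}

\paragraph{Level sets.} For every $U$ we have $|E(U)|\le\sum_{i\in U}\ell(i)$. Equality holds for $U=\{\ell>t\}$, because an edge that gives mass to a vertex of this set lies inside it. This proves \eqref{eq:level}. It also shows that $\{\ell>t\}$ is a maximizer in \eqref{eq:level}, and that every maximizer is contained in $\{\ell\ge t\}$.

\paragraph{Poisson processes.} Let $\eta$ be a Poisson process with finite intensity measure $M$. For nonnegative $F$, the Mecke formula states that
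\[
\E\sum_{x\in\eta}F(x,\eta)=\int\E F(x,\eta+\delta_x)\,M(\dd x).
\]
If $M_u$ is a polynomial in $u$, and $F$ grows at most linearly in the number of points, then
\begin{equation}\label{eq:pert}
\frac{\dd}{\dd u}\E F(\eta)=\int\E\big[F(\eta+\delta_x)-F(\eta)\big]\,\frac{\dd M_u}{\dd u}(\dd x).
\end{equation}
See \cite[Chapters 4 and 19]{LP}. We apply these formulas to the child edges of the root, together with two elementary identities. Let $\xi=(1-y_1-\dots-y_d)_+$, $y_r=(t-S)_+$ and $\Sigma=y_1+\dots+y_r$, where all $y_l\ge0$. Then
\begin{equation}\label{eq:elem}
(S+\xi-t)_+-(S-t)_+=(1-\Sigma)_+,\qquad \{\xi>0,\ S+\xi>t\}=\{\Sigma<1\}.
\end{equation}

\paragraph{Local convergence.} The depth-$h$ neighbourhood of a vertex consists of the edges that meet the vertices at distance less than $h$ from it. For fixed $h$, the empirical distribution of these neighbourhoods in $H_n$ converges in probability to the law of the first $h$ generations of the Poisson hypertree. Their sizes have second moments bounded uniformly in $n$.

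\section{Proofs of the Results in Section~\ref{sec:main}}\label{sec:B}

\subsection{Proof of Lemma~\ref{lem:bethe}}

We drop the subscripts $c,t$. Suppose that $Q=TQ$. By the Mecke formula, \eqref{eq:elem} and the exchangeability of $y_1,\dots,y_r$,
\[
\E[S;S>t]=c\,\E[1-\Sigma+y_r;\Sigma<1]=c\,\E\Big[1-\frac dr\Sigma;\Sigma<1\Big]
=\frac cr\P(\Sigma<1)+\frac{cd}r\E(1-\Sigma)_+ .
\]
This proves the first assertion.

Now let $Q$ be arbitrary, and put $Q_u:=(1-u)Q+uTQ$ for $u\in[0,1]$. Define the convex function $g_u(x):=\E(1-x-y_3-\dots-y_r)_+$, where $y_3,\dots,y_r$ are independent with law $Q_u$. The marks of the child edges of the root have intensity $cQ_u^{\otimes d}$. So \eqref{eq:pert} and \eqref{eq:elem} give
\[
\frac{\dd}{\dd u}B(Q_u)=cd\iint g_u(y+y')\,(TQ-Q)(\dd y)\,(TQ_u-Q_u)(\dd y').
\]
If $TQ\preceq Q$, then $TQ\preceq Q_u\preceq Q$, and hence $TQ_u\preceq TQ\preceq Q_u$. Take independent monotone couplings $Y_-\le Y_+$ of $(TQ,Q)$ and $Y_-'\le Y_+'$ of $(TQ_u,Q_u)$. The double integral equals
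\[
\E\big[g_u(Y_-+Y'_-)-g_u(Y_++Y'_-)-g_u(Y_-+Y'_+)+g_u(Y_++Y'_+)\big],
\]
which is nonnegative by convexity. If $TQ\succeq Q$, both orderings are reversed and the conclusion is the same. In either case $B(TQ)\ge B(Q)$.

The iterates $T^hQ$, $h\ge1$, are monotone and supported in $[0,t]$. They therefore converge to a fixed point $Q^\infty$, and $B(Q)\le B(Q^\infty)$ by continuity. The last inequality of the lemma follows from \eqref{eq:var}. \qed

\subsection{Proof of Lemma~\ref{lem:ae}}

For the second assertion, take a realization of $Q$ as the initial condition, and iterate \eqref{eq:rec} with a parameter $t<t_0$. The iterates are nonincreasing in $h$ and nondecreasing in $t$. Their limit is a realization of $\lim_hT_{c,t}^hQ$. So in both cases we have realizations $(y_i(t))$, on one probability space, that are nondecreasing in $t$.

Put $X_i(t):=t-S_i(t)$. Almost surely, the countably many monotone functions $X_i$, $y_i$ and $\xi_e$ all have finite derivatives at almost every $t$. At such a $t$, we have $X_i'=1-\sum_e\xi_e'$, where the sum is over the child edges of $i$ and each $\xi_e'\le0$. If $e$ is live at $t$, then $-\xi_e'=\sum_jy_j'$, summed over its children. If $y_j(t)>0$, then $y_j'=X_j'$. Hence
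\[
X_i'\ge1+\sum_jX_j',
\]
where $j$ ranges over the children of $i$ in its cluster. All the $X_j'$ are nonnegative, so iterating gives $\sigma_o\le X_o'<\infty$. Fubini's theorem completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:curve}}

We write $\{x\}$ for the fractional part of $x$, so that $\chi_s=1-\{st\}$. For a finitely supported sequence $\bn=(\nu_s)_{s\ge0}$ of nonnegative integers, put
\[
\sigma(\bn):=1+\sum_ss\nu_s,\qquad k(\bn):=\sum_sk_s\nu_s,\qquad S(\bn):=\sum_s\chi_s\nu_s .
\]
Then $S(\bn)-t=k(\bn)-t\sigma(\bn)$, which is not an integer. Therefore
\begin{equation}\label{eq:int}
S(\bn)>t\iff k(\bn)\ge k_{\sigma(\bn)},\qquad
0<t-S(\bn)<1\iff k(\bn)=k_{\sigma(\bn)}-1 .
\end{equation}
Let $\mathcal D_s$ be the set of $d$-tuples of nonnegative integers with $\sum_ls_l=s$ and $\sum_l(k_{s_l}-1)=k_s-1$. Given the first condition, the second is equivalent to $\sum_l\{s_lt\}<1$. Set $\pi_0=\omega_0=1$, and define recursively, for $s\ge1$,
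\begin{equation}\label{eq:coef}
\pi_s:=\sum_{\sigma(\bn)=s,\ k(\bn)=k_s-1}\omega(\bn),\qquad
\omega_s:=\sum_{\mathcal D_s}\pi_{s_1}\cdots\pi_{s_d},\qquad
\text{where }\ \omega(\bn):=\prod_l\frac{\omega_l^{\nu_l}}{\nu_l!}.
\end{equation}
The sums are finite, and $\pi_s$ involves only $\omega_0,\dots,\omega_{s-1}$. Thus $\omega_s$ depends only on $r$ and $k_0,\dots,k_s$.

\medskip
\noindent{\bf Step 1: the form of a finitary fixed point.} Consider a finitary realization with $v:=\P(y_o=0)>0$. Induction on the cluster size shows that $t-S_i\in t\sigma_i+\mathbb Z$. Hence $S_i\ne t$ and $y_i\neq1$, and $y_i=\{\sigma_it\}$ whenever $0<y_i<1$. Put $p_0:=v$, and $p_s:=\P(\sigma_o=s,\ 0<y_o<1)$ for $s\ge1$.

A live edge of type $s$ has $\xi_e=\chi_s$. The numbers $N_s$ of live child edges of type $s$ at the root are independent Poisson variables, with means
\begin{equation}\label{eq:lam}
\lambda_s=c\sum_{\mathcal D_s}p_{s_1}\cdots p_{s_d}.
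\end{equation}
Moreover, $S_o=S(\bN)$ and $\sigma_o=\sigma(\bN)$. Define
\begin{equation}\label{eq:vars}
m:=\sum_s\lambda_s\le c,\qquad a=cv^d,\qquad w:=\frac{e^{-m}}{v},\qquad z:=wa^t .
\end{equation}
We claim that
\begin{equation}\label{eq:form}
p_s=v\,\pi_sw^sa^{k_s-1},\qquad \lambda_s=\omega_sw^sa^{k_s}=\omega_sz^sa^{\chi_s}.
\end{equation}
Both formulas hold for $s=0$. If they hold for all indices below $s$, then every $\bn$ with $\sigma(\bn)=s$ satisfies
\begin{equation}\label{eq:prob}
\P(\bN=\bn)=v\,w^{\sigma(\bn)}a^{k(\bn)}\omega(\bn)=v\,z^{\sigma(\bn)}a^{S(\bn)-t}\omega(\bn).
\end{equation}
Summing according to \eqref{eq:int} gives the formula for $p_s$, and \eqref{eq:lam} then gives the one for $\lambda_s$. This proves the claim.

Since $m<\infty$ and $0<\chi_s\le1$, we have $z\in I$. By \eqref{eq:prob}, the equation $\P(S_o>t)=v$ becomes
\begin{equation}\label{eq:psi}
\Psi(z,a):=\sum_{S(\bn)>t}z^{\sigma(\bn)}a^{S(\bn)-t}\omega(\bn)=1 .
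\end{equation}

\medskip
\noindent{\bf Step 2: the curve.} For $z\in I$ and $a>0$, we have
\[
\Psi(z,a)\le za^{-t}\exp\Big(\sum_s\omega_sz^sa^{\chi_s}\Big)<\infty .
\]
All exponents in \eqref{eq:psi} are positive, so $\Psi$ is strictly increasing in each variable. By dominated convergence, $\Psi$ and $\sum_s\omega_sz^sa^{\chi_s}$ are continuous on $I\times(0,\infty)$. In the interior they are continuously differentiable term by term, since the extra factors are absorbed by a small increase of $z$ and $a$. Also $\Psi\to0$ as either variable tends to $0$, and $\Psi\to\infty$ as $a\to\infty$.

Hence \eqref{eq:psi} has a unique solution $a=a(z)$ for each $z\in I$. This function is continuous and strictly decreasing, is continuously differentiable in the interior, and tends to $\infty$ as $z\downarrow0$.

For $z\in I$, put $a=a(z)$ and $w=za^{-t}$. Define $\lambda_s$ by \eqref{eq:form}, and then
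\begin{equation}\label{eq:gamma}
m:=\sum_s\lambda_s,\qquad v:=\frac{e^{-m}}{w},\qquad \gamma(z):=\frac{a}{v^{d}}=a\,(we^m)^d .
\end{equation}
By Step 1, every finitary fixed point with an atom at $0$ arises in this way, with $c=\gamma(z)$.

Conversely, let $z\in I$ be arbitrary, and let $\bN$ have independent Poisson$(\lambda_s)$ entries. Put $S=S(\bN)$, $\sigma=\sigma(\bN)$ and $y=(t-S)_+$. Then \eqref{eq:prob} holds. It follows that $\P(S>t)=v$ and $\P(\sigma=s,\ 0<y<1)=v\pi_sw^sa^{k_s-1}$. By \eqref{eq:coef}, equation \eqref{eq:lam} therefore holds with $c=\gamma(z)$. In other words, $\bN$ is distributed as the vector of counts of live edges, by type, among a Poisson$(\gamma(z))$ number of edges whose children carry independent copies of $(y,\sigma)$.

\medskip
\noindent{\bf Step 3: a moment identity.} Let $z$ be an interior point of $I$, so that $\E\sigma$ and $\E[S\sigma]$ are finite. Write $\gamma=\gamma(z)$, and put
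\[
A:=\E[\sigma;S>t],\qquad R:=\E(S-t)_+>0 .
\]
We show that
\begin{equation}\label{eq:key}
d\,\big(R\,\E\sigma-A\,(\E S-t)\big)=A-v .
\end{equation}
Let $(S_l,y_l,\sigma_l)$, $1\le l\le r$, be independent copies of $(S,y,\sigma)$. Put $s_l:=\sigma_l\one\{y_l>0\}$ and
\[
J:=\gamma\,\E[s_1;\Sigma<1],\qquad J':=\gamma\,\E[s_1(1-\Sigma)_+].
\]
We apply the Mecke formula three times. Copies $1,\dots,d$ describe the added edge, which has $\xi=(1-y_1-\dots-y_d)_+$ and, if it is live, type $s_1+\dots+s_d$. Copy $r$ describes the rest of the configuration. Expanding $\sigma-1$ as a sum over live edges and using \eqref{eq:elem}, we get
\begin{align}
A-v&=\E[\sigma-1;S>t]=dJ,\label{eq:m1}\\
\E[(\sigma-1)(S-t)_+]&=(\E\sigma-1)R+dJ'.\label{eq:m2}
\end{align}
Expanding $S$ instead gives
\[
\E[S\sigma;S>t]=\gamma\,\E\big[\xi\,(s_1+\dots+s_d+\sigma_r);\Sigma<1\big].
\]
Write $\sigma_r=s_r+\sigma_r\one\{S_r>t\}$. The second summand contributes $\gamma\,\E\xi\cdot A=A\,\E S$. On $\{\Sigma<1\}$ we have $\xi=1-\Sigma+y_r$, so by exchangeability the remaining terms contribute
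\[
\gamma\,\E\Big[\Big(1-\frac dr\Sigma\Big)(s_1+\dots+s_r);\Sigma<1\Big]
=\gamma\,\E\big[s_1\big(1+d(1-\Sigma)\big);\Sigma<1\big]=J+dJ'.
\]
Thus $\E[\sigma(S-t)_+]=A(\E S-t)+J+dJ'$. By \eqref{eq:m2}, the same expectation equals $R\,\E\sigma+dJ'$. Hence $R\,\E\sigma-A(\E S-t)=J$, and \eqref{eq:m1} gives \eqref{eq:key}.

\medskip
\noindent{\bf Step 4: differentiation.} Let $\alpha:=\dd\log a/\dd\log z$. Differentiating \eqref{eq:psi} and using \eqref{eq:prob} gives $A+\alpha R=0$. Also,
\[
\frac{\dd m}{\dd\log z}=\sum_s(s+\alpha\chi_s)\lambda_s=\E\sigma-1+\alpha\,\E S .
\]
By \eqref{eq:gamma}, $\log\gamma=\log a+d(\log z-t\log a+m)$. Using \eqref{eq:key}, we obtain
\[
\frac{\dd\log\gamma}{\dd\log z}=\alpha+d\big(\E\sigma+\alpha(\E S-t)\big)=-\frac AR+\frac{A-v}{R}=-\frac vR<0 .
\]
This proves \eqref{eq:ode}. As $\gamma$ is continuous on $I$, it is strictly decreasing on all of $I$. So $c$ determines $z$, and $z$ determines the law of $S$ and hence the fixed point. \qed

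\subsection{Proof of Theorem~\ref{thm:main}(i)}

If $\Phi(c,t_0)=0$, then $B_{c,t_0}(Q_{c,t_0})\le0$ by Lemma~\ref{lem:bethe}. Suppose that $\Phi(c,t_0)>0$, and let $Q$ attain the maximum in \eqref{eq:var}. Then $B_{c,t_0}(Q)>0$. This forces $\P(S>t_0)>0$, so $Q$ has an atom at $0$.

For $t<t_0$ we have $T_{c,t}Q\preceq Q$. Put $Q^t:=\lim_hT_{c,t}^hQ$. Since $Q_{c,t}\preceq Q^t\preceq Q$, both $Q_{c,t}$ and $Q^t$ have an atom at $0$. By Lemma~\ref{lem:ae}, both are finitary for almost every $t<t_0$, and then Lemma~\ref{lem:curve} shows that they coincide for almost every $t<t_0$. For such $t$, Lemma~\ref{lem:bethe} gives
\[
\Phi(c,t_0)=B_{c,t_0}(Q)\le B_{c,t}(Q)\le B_{c,t}(Q^t)=B_{c,t}(Q_{c,t}).
\]
Let $t\uparrow t_0$. The wired solution is left-continuous, so $\Phi(c,t_0)\le B_{c,t_0}(Q_{c,t_0})$. The reverse inequality is part of Lemma~\ref{lem:bethe}. This proves the formula for $\Phi$.

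Now let $0<t<\varrho(c)$ and $S=S_o(t)$. For every $t'>0$, the laws $T_{c,t'}Q_{c,t}$ and $Q_{c,t}$ are comparable. Hence
\[
\Phi(c,t')\ge B_{c,t'}(Q_{c,t})=\Phi(c,t)+\E(S-t')_+-\E(S-t)_+ .
\]
Comparing one-sided derivatives at $t'=t$ gives
\[
\mu_c((t,\infty))\le\P(S>t)\le\P(S\ge t)\le\mu_c([t,\infty)).
\]
Since $\P(S\ge t)=Q_{c,t}(\{0\})$, equation \eqref{eq:tail} holds whenever $t$ is not an atom of $\mu_c$. Both sides of \eqref{eq:tail} are left-continuous, so it holds for all $0<t\le\varrho(c)$. \qed

\subsection{Uniform estimates}

Call $t$ \emph{regular for $c$} if $t$ is irrational and the wired solution with parameters $(c,t)$ is finitary. For each $c$, almost every $t$ is regular by Lemma~\ref{lem:ae}. We refer to the curve of Lemma~\ref{lem:curve} as the \emph{$t$-curve}.

\begin{lemma}\label{lem:unif}
Let $0<b<\varrho(c)$. There are $c_0<c$, $\kappa<1$ and $C<\infty$ with the following property. If $t<b$ is regular for $c_0$, then at every point of the $t$-curve with $\gamma\ge c$ and $a\le2c$,
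\[
\frac1v\le C,\qquad\sum_s\lambda_s\kappa^{-s}\le C,\qquad\E\kappa^{-\sigma}\le C,\qquad
\frac{\dd\log a}{\dd\log\gamma}\le C,\qquad\sum_s\Big|\frac{\dd\lambda_s}{\dd\log\gamma}\Big|\le C .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bethe}, $\Phi(c_0,b)\ge B_{c_0,b}(Q_{c,b})$. As $c_0\uparrow c$, the right side tends to $\Phi(c,b)>0$. Fix $c_0<c$ with $\Phi(c_0,b)>0$. By Theorem~\ref{thm:main}(i), $a_*:=c_0\,Q_{c_0,b}(\{0\})^d$ is positive.

Let $t<b$ be regular for $c_0$. The fixed point $Q_{c_0,t}$ corresponds to a point $z_0$ of the $t$-curve, and $a_0:=a(z_0)\ge a_*$ because $Q_{c_0,t}\preceq Q_{c_0,b}$. For $z\le z_0$ we have $a\ge a_*$ and $S\ge N_0$. Therefore, if $P$ is Poisson with mean $a_*$,
\[
v\ge\P(P>b)>0,\qquad \E[S-t\mid S>t]\ge R_*:=\E(P-b)_+>0 .
\]
Integrating the first identity in \eqref{eq:ode} shows that $\gamma(z)\ge c$ implies $z\le\kappa z_0$, where $\kappa:=(c_0/c)^{R_*}<1$. If also $a\le2c$, then, since $a\ge a_0$ and $\chi_s\le1$,
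\[
\sum_s\lambda_s\kappa^{-s}\le\sum_s\omega_sz_0^sa^{\chi_s}\le\frac a{a_0}\sum_s\omega_sz_0^sa_0^{\chi_s}\le\frac{2c\,c_0}{a_*}.
\]
The last step uses the bound $m\le c_0$ at $z_0$, from \eqref{eq:vars}. Next,
\[
\E\kappa^{-\sigma}=\kappa^{-1}\exp\sum_s\lambda_s(\kappa^{-s}-1)
\]
is bounded. Hence $\E\sigma$ and $\E S$ are bounded, and so are both conditional expectations in \eqref{eq:ode}. Finally,
\[
\frac{\dd\log\lambda_s}{\dd\log\gamma}=-s\,\E[S-t\mid S>t]+\chi_s\,\E[\sigma\mid S>t],
\]
which gives the last estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Since $b<\varrho(c)$ is arbitrary and $0\in\F_L$, it suffices to bound $\mu_c((0,b)\setminus\F_L)$. We may also assume that $L$ is large. Take $c_0$ and $\kappa$ from Lemma~\ref{lem:unif}. Below, $C$ denotes constants that depend only on $r,c,b$.

The set $(0,b)\setminus\F_L$ is a union of at most $(b+1)L^2$ open intervals. Let $t<t'$ lie in one of them, and suppose that both are regular for $c_0$ and for $c$. We claim that
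\begin{equation}\label{eq:claim}
\mu_c([t,t'))\le C\kappa^L .
\end{equation}
The numbers $k_s$, and hence $\omega_s$, are the same for $t$ and $t'$ when $s\le L$. So the functions
\[
\Psi_L(w,a):=\sum_{\sigma(\bn)\le L,\ k(\bn)\ge k_{\sigma(\bn)}}w^{\sigma(\bn)}a^{k(\bn)}\omega(\bn),
\qquad m_L(w,a):=\sum_{s\le L}\omega_sw^sa^{k_s}
\]
are also the same for $t$ and $t'$.

Let $(w,a)$ and $(w',a')$ be the parameters \eqref{eq:vars} of $Q_{c,t}$ and $Q_{c,t'}$. Since $Q_{c,t}\preceq Q_{c,t'}$, we have $a'\le a\le c$. The function $a(z)$ is continuous and tends to infinity as $z\downarrow0$. The $t'$-curve therefore has a point with parameters $(\tilde w,a)$, and there $\gamma$ takes a value $\tilde c\ge c$. We mark the other quantities at this point with a tilde. Lemma~\ref{lem:unif} applies to $(w,a)$ on the $t$-curve, and to the whole arc of the $t'$-curve from $(w',a')$ to $(\tilde w,a)$.

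By \eqref{eq:int} and \eqref{eq:prob},
\[
1-\Psi_L(w,a)=\P(\sigma>L\mid S>t)\in[0,C\kappa^L],
\]
and the same holds for $1-\Psi_L(\tilde w,a)$. Every monomial of $\Psi_L$ has a nonnegative coefficient and degree at least one in $w$. Thus $\Psi_L(uw,a)\ge u\Psi_L(w,a)$ for all $w>0$ and $u\ge1$, and it follows that
\[
|\log(\tilde w/w)|\le C\kappa^L .
\]
The sums $\sum_{s>L}\lambda_s$ and $\sum_{s>L}\tilde\lambda_s$ are at most $C\kappa^L$. Consequently,
\[
|\tilde m-m|\le C\kappa^L+|m_L(\tilde w,a)-m_L(w,a)|
\le C\kappa^L+|\log(\tilde w/w)|\sum_ss(\lambda_s+\tilde\lambda_s)\le C\kappa^L .
\]
By \eqref{eq:gamma},
\[
\log(\tilde c/c)=d\big(\log(\tilde w/w)+\tilde m-m\big)\le C\kappa^L .
\]
Integrating the bound on $\dd\log a/\dd\log\gamma$ along the $t'$-curve gives $\log(a/a')\le C\kappa^L$. Finally, \eqref{eq:tail} and \eqref{eq:vars} give
\[
\mu_c([t,t'))=(a/c)^{1/d}-(a'/c)^{1/d}\le\frac1d\log(a/a').
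\]
This proves \eqref{eq:claim}.

Regular points are dense, so we may let $t$ and $t'$ tend to the ends of their interval. Each interval thus has mass at most $C\kappa^L$, and summing gives $\mu_c((0,b)\setminus\F_L)\le CL^2\kappa^L$. This is \eqref{eq:farey} after a small increase of $\kappa$. Letting $L\to\infty$ and then $b\uparrow\varrho(c)$ shows that the irrationals below $\varrho(c)$ have mass zero. \qed

\section{Proofs of the Results in Sections~\ref{sec:finite} and~\ref{sec:app}}\label{sec:C}

\subsection{Proof of Proposition~\ref{prop:atom}}

Choose $b\in(x,\varrho(c))$, and take $c_0$ from Lemma~\ref{lem:unif}. Let $G(c',t)$ be the value of $\E(1-\Sigma)_+$ under $Q_{c',t}$.

By \eqref{eq:pert}, the function $c''\mapsto B_{c'',t}(Q_{c',t})$ is convex, because $(S-t)_+$ is convex in $S$. By \eqref{eq:elem}, its derivative at $c''=c'$ is $(1-d/r)G(c',t)=G(c',t)/r$. So Lemma~\ref{lem:bethe} and Theorem~\ref{thm:main}(i) give
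\begin{equation}\label{eq:sub}
\Phi(c'',t)\ge\Phi(c',t)+\frac{c''-c'}{r}\,G(c',t)\qquad\text{for }c',c''\ge c,\ t<b .
\end{equation}
Let $c<c_1\le2c$, and let $t\in(x,b)$ be regular for $c_0$, $c$ and $c_1$. By the last estimate in Lemma~\ref{lem:unif}, the Poisson vectors $\bN$ at $\gamma=c$ and $\gamma=c_1$ can be coupled so that they differ with probability at most $C(c_1-c)$. Hence $G(c_1,t)\le G(c,t)+C(c_1-c)$, with $C$ independent of $t$ and $c_1$. Two applications of \eqref{eq:sub} now give
\[
G(c,x)\le r\,\frac{\Phi(c_1,x)-\Phi(c,x)}{c_1-c},\qquad
r\,\frac{\Phi(c_1,t)-\Phi(c,t)}{c_1-c}\le G(c,t)+C(c_1-c).
\]
Let $t\downarrow x$ through regular values, and then let $c_1\downarrow c$. Since $\Phi$ is continuous in $t$, we obtain $G(c,x)\le\lim_{t\downarrow x}G(c,t)$.

Take $r$ independent copies $(y_l(x),y_l(x+))$ of $(y_o(x),y_o(x+))$. We have $y_l(x+)\ge y_l(x)$, so the last inequality forces
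\[
\Big(1-\sum_ly_l(x+)\Big)_+=\Big(1-\sum_ly_l(x)\Big)_+\qquad\text{almost surely}.
\]
This equality fails on the event that $y_2(x)=\dots=y_r(x)=0$ and $y_1(x)<\min\{y_1(x+),1\}$. By \eqref{eq:tail}, $\P(y_o(x)=0)>0$. Therefore $\min\{y_o(x+),1\}=\min\{y_o(x),1\}$ almost surely, and the same is true at every vertex. The values $\xi_e$ and $S_i$ depend only on these truncations, so they are right-continuous at $x$.

It follows that, up to a null set, the events $\{S_o(t)\ge t\}$ increase to $\{S_o(x)>x\}$ as $t\downarrow x$. Both formulas in the proposition now follow from \eqref{eq:tail}. \qed

\subsection{Proof of Theorem~\ref{thm:tv}}

If $x$ is irrational, the first assertion follows from Theorem~\ref{thm:main}(ii) and weak convergence. If $x=0$, it follows from weak convergence, because no load lies in $(0,1/r)$. So let $x\in(0,\varrho(c))$ be rational, and run \eqref{eq:rec} with $t=x$. The values $S_i^h$ are nonincreasing in $h$ and lie in a discrete set, so $S_i^h=S_i(x)$ for all large $h$.

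\medskip
\noindent{\bf Step 1: loads above $x$.} Put $U:=\{\ell>x\}$ in $H_n$. Suppose that the depth-$h$ neighbourhood of a vertex $o$ is a hypertree, with $h\ge1$. Root it at $o$, and write $|i|$ for the depth of $i$. Set $\hat y_i:=y_i^{h-|i|}$, and write $\hat S_i$ and $\hat\xi_e$ for the associated values. We claim that
\begin{equation}\label{eq:cert}
o\in U\ \Longrightarrow\ \hat S_o>x .
\end{equation}
We show by induction from depth $h$ that $\hat y_i\le\theta(f,i)$ for every $i\in U$ with parent edge $f$. This is trivial at depth $h$. Let $i\in U$ have smaller depth, and let $e$ be a child edge of $i$ with $\theta(e,i)>0$. By balance, all vertices of $e$ lie in $U$, so the induction hypothesis gives $\hat\xi_e\ge1-\sum_j\theta(e,j)=\theta(e,i)$, the sum being over the children of $e$. Hence $\hat S_i\ge\ell(i)-\theta(f,i)$, which implies $\hat y_i\le\theta(f,i)$. At the root, the same argument gives $\hat S_o\ge\ell(o)$. This proves \eqref{eq:cert}.

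Let $W_h$ be the set of vertices $o$ whose depth-$h$ neighbourhood is a hypertree with $\hat S_o>x$. By \eqref{eq:cert}, $\E|U\setminus W_h|=o(n)$. Local convergence gives $\E|W_h|/n\to\P(S_o^h>x)$, and weak convergence gives $\liminf_n\E|U|/n\ge\mu_c((x,\infty))$. By Proposition~\ref{prop:atom},
\begin{equation}\label{eq:W}
\limsup_n\frac{\E|W_h\setminus U|}{n}\le\P(S_o^h>x)-\P(S_o(x)>x)\longrightarrow0\qquad\text{as }h\to\infty .
\end{equation}

\medskip
\noindent{\bf Step 2: a finite cluster at $x$.} On the Poisson hypertree, define $K^+$ in the same way as the cluster of the root at $t=x$, but with the condition $y_j>0$ replaced by $S_j(x)\le x$.

For $t>x$, the condition $S_j(x)\le x$ implies $y_j(t)>0$. By Proposition~\ref{prop:atom}, an edge that is live at $x$ is live at every $t>x$ close enough to $x$. So each vertex of $K^+$ belongs to the cluster of the root at all such $t$. Choose $b\in(x,\varrho(c))$, take $c_0$ from Lemma~\ref{lem:unif}, and let $t\downarrow x$ through values regular for $c_0$ and $c$. Fatou's lemma and Lemma~\ref{lem:unif} give $\E|K^+|<\infty$.

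\medskip
\noindent{\bf Step 3: loads equal to $x$.} Fix $D\ge1$ and $h\ge D+2$, and put $h':=h-D-1$. Call a vertex $o$ of $H_n$ \emph{certified} if the following three conditions hold:
\begin{itemize}
\item its depth-$h$ neighbourhood is a hypertree;
\item $\hat S_o=x$;
\item the set $K^+$, computed from the values $\hat S_i$ and $\hat\xi_e$, has depth at most $D$.
\end{itemize}
Let $n\to\infty$, then $h\to\infty$, and then $D\to\infty$. By Step 2, and because the values $S_i^h$ stabilize, the expected proportion of certified vertices tends to $\P(S_o(x)=x)=\mu_c(\{x\})$.

Let $o$ be certified, and suppose that no vertex of $W_{h'}\setminus U$ lies within distance $D+1$ of $o$. We show that $\ell(o)=x$. By \eqref{eq:cert}, $o\notin U$.

Consider a child $j\notin K^+$ of a live child edge of a vertex of $K^+$. It satisfies $S_j^{h'}\ge\hat S_j>x$. Rooting at $j$ adds only the nonnegative contribution of its former parent edge. Hence $j\in W_{h'}$, and so $j\in U$.

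Let $K$ be the set of vertices of $K^+$ whose line of descent from $o$, including the vertex itself, avoids $U$. Let $F$ be the set of live child edges of vertices of $K$. By the preceding paragraph, every edge of $F$ is contained in $K\cup U$. None is contained in $U$. For $i\in K$ we have $\hat S_i\le x$, and therefore
\[
\hat y_i=x-\sum_{e}\Big(1-\sum_{j\text{ child of }e}\hat y_j\Big),
\]
where $e$ ranges over the live child edges of $i$. Summing over $i\in K$ and cancelling the terms with $i\neq o$ gives $0=\hat y_o\ge x|K|-|F|$. Thus
\[
|E(U\cup K)|-x|U\cup K|\ge|E(U)|-x|U| .
\]
So $U\cup K$ is also a maximizer in \eqref{eq:level}. By Section~\ref{sec:A} it is contained in $\{\ell\ge x\}$, and hence $\ell(o)=x$.

By \eqref{eq:W} and the Cauchy--Schwarz inequality, the expected proportion of vertices within distance $D+1$ of $W_{h'}\setminus U$ tends to zero as $n\to\infty$ and then $h\to\infty$. We conclude that
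\[
\liminf_n\E\,\cL_n(\{x\})\ge\mu_c(\{x\}).
\]
Weak convergence gives $\cL_n(\{x\})\le\mu_c(\{x\})+o_{\P}(1)$. The variables are bounded, so these two bounds prove the first assertion.

For the second assertion, choose an irrational $b'\in(b,\varrho(c))$. It is not an atom, so $\cL_n([0,b'])\to\mu_c([0,b'])$ in probability. Apply the first assertion to the finitely many points of $\F_L\cap[0,b']$. The sum in the theorem is then at most $2\mu_c([0,b']\setminus\F_L)+o_{\P}(1)$. Now let $L\to\infty$ and use \eqref{eq:farey}. \qed

\subsection{Proof of Corollary~\ref{cor:storage}}

By the deficiency form of Hall's theorem, the minimum number of unstored pieces is $\max_U\{q|E(U)|-p|U|\}$. By \eqref{eq:level}, this equals $nq\int(x-p/q)_+\,\cL_n(\dd x)$. Loads are bounded by degrees, which have uniformly bounded second moments. The integral therefore converges in probability to $\Phi(c,p/q)$, and Theorem~\ref{thm:main}(i) applies. \qed

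\end{document}
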